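\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathfrak h}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[The width of the top order]{Expansions in non-integer bases:\\ the width of the top order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
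Let $\B_m$ be the set of bases $q\in(1,2)$ in which some number has exactly $m$ expansions with digits $0$ and $1$. Sidorov asked for bounds on the largest $\ga_m$ such that $(2-\ga_m,2)\subset\B_m$. We prove that $\ga_m\le(\ln4+o(1))/m$. More precisely, in almost every base each number has either a continuum of expansions or at most $\max\{m_0,1/(1-\dim_H\U_q)\}$ of them, where $\U_q$ is the univoque set and $m_0$ is an absolute constant.

In the opposite direction, $\B_m$ contains an open subset of full measure of $(2-c/(m\log m),2)$. Thus, up to null sets, the interval in question has length $m^{-1+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction and summary}

Let $q\in(1,2)$, and put $\pi_q(a)=\sum_{n\ge1}a_nq^{-n}$ for a finite or infinite 0-1 word $a$. An infinite word with $\pi_q(a)=x$ is an \emph{expansion} of $x$, and the numbers which have one form the interval $I_q=[0,1/(q-1)]$. Below the golden ratio $G$, all interior points of $I_q$ have a continuum of expansions \cite{EJK}. In any base, almost all points do \cite{S1}.

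The set $\U_q$ of numbers with a single expansion has been studied thoroughly. Let $\Sigma_q$ be the closure of the set of their expansions, and let $h(q)$ be the topological entropy of this subshift. (Throughout, $\log$ and entropies are to base $2$.) By \cite{GS,KKL,AK},
\begin{enumerate}
\item $\Sigma_q$ increases with $q$, and $h$ is continuous;
\item $\dim_H\U_q=h(q)/\log q<1$.
\end{enumerate}

Less is known about
\[
\B_m=\{q\in(1,2):\text{some $x\in I_q$ has exactly $m$ expansions}\}.
\]
These sets were introduced by Sidorov \cite{S2}; see \cite{KK} for the structure of $\B_2$ and \cite{BS} for $\min\B_m$. He called the bases near $2$ the \emph{top order}. To measure its width, put
\begin{align*}
\ga_m&=\sup\{\ga\ge0:(2-\ga,2)\subset\B_m\},\\
\ga_m^*&=\sup\{\ga\ge0:\text{almost every $q\in(2-\ga,2)$ lies in $\B_m$}\}.
\end{align*}
Theorem~4.4 of \cite{S2} asserts that $\ga_m>0$ for all $m$, and the remark after it asks for bounds. Baker and Bender \cite{BB} have questioned the proof for $m\ge3$, and we do not use it. They show that $\B_m$ contains explicit, very short intervals around the multinacci numbers close enough to $2$. On the negative side, Baker and Zou \cite{BZ} proved that almost no $q$ with $\dim_H\U_q<1/2$ lies in any $\B_m$, $m\ge2$. These results leave open whether $\ga_m\to0$.

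Our main result replaces $1/2$ by $1-1/m$ for all large $m$.

\begin{thm}\label{upper}
There is an absolute constant $m_0$ such that, for all $q\in(1,2)$ outside a countable union of compact Lebesgue null sets, each $x\in I_q$ has either a continuum of expansions or at most
\[
\max\Bigl\{m_0,\ \frac1{1-\dim_H\U_q}\Bigr\}
\]
of them.
\end{thm}

We complement it with an existence theorem.

\begin{thm}\label{lower}
There is an absolute constant $c>0$ such that, for each $m\ge2$, the set $\B_m$ contains an open subset of full measure of $(2-c/(m\log m),2)$.
\end{thm}

\begin{cor}\label{width}
As $m\to\infty$,
\[
\ga_m\le\ga_m^*\le\frac{\ln4+o(1)}m,\qquad\text{while}\qquad\ga_m^*\ge\frac c{m\log m}.
\]
\end{cor}

The bound in Theorem~\ref{upper} is the one suggested by counting. The $m$ expansions carry at most $mh(q)$ bits per digit, and each of the $m-1$ equations between them should consume $\log q$ bits. There are two obstacles to making this a proof. First, there is only one parameter for $m-1$ equations, so transversality alone does not suffice. Section~\ref{sec:ent} deals with this. Second, the equations may be linearly dependent over the field of rational functions. Section~\ref{sec:alg} shows that near $q=2$ a dependence costs more than it gains.

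Transversality enters only through the following result of Peres and Solomyak \cite{PSo}:
\begin{equation}\label{trans}
\text{all zeros in $(0,2^{-2/3}]$ of a non-zero power series with coefficients $0,\pm1$ are simple.}
\end{equation}
Note that $1/G<2^{-2/3}$.

\begin{rmk}
Theorem~\ref{upper} needs an exceptional set: the tribonacci number lies in every $\B_m$ \cite{S2}, and so does the real root of $x^3=2x^2-x+1$ \cite{BS}.
\end{rmk}

\section{Existence: $q$ close to 2}

In this section $k$ exceeds a large absolute constant and
\begin{equation}\label{range}
2^{-k-6}<2-q<2^{-k-5}.
\end{equation}
As in \cite{S2}, a digit of an expansion is \emph{forced} if all expansions of the same number with the same preceding digits share it. A digit $0$ followed by a sequence $b$ is forced if $\pi_q(b)<1$. This inequality holds whenever $b$ has a $0$ among its first $k+4$ digits, because $1/(q-1)<1+2^{-k-4}$. By symmetry,
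\begin{equation}\label{forced}
\text{a digit is forced unless it is followed by $k+4$ copies of the other digit.}
\end{equation}
Call a word \emph{plain} if it has no $k$ equal consecutive digits. A plain expansion is therefore unique.

The next lemma is proved by the method of Peres and Schlag \cite{PSc}. Similar estimates follow from Schmidt games \cite{BFS}.

\begin{lemma}\label{inter}
There is an absolute $c_1>0$ such that if $m\le c_12^k/k$ and $|t_1|,\dots,|t_m|\le2/5$, then for some $y\in[7/16,1/2]$ all the numbers $y+t_i$ have plain expansions.
\end{lemma}

\begin{proof}
Let $E_j$ be the set of numbers with an expansion beginning with $u0^k$ or $u1^k$, where $u$ is plain of length $j$. A point of $I_q$ outside $\bigcup_{j\ge0}E_j$ has a plain expansion.

If $p1u'$ and $p0u''$ are plain of length $j$, then $\pi_q(u''01)<1$, so their values differ by at least $q^{-j-2}$. Hence $E_j$ consists of intervals of length $O(2^{-k}q^{-j})$, of which $O(1)$ meet any interval of length $q^{-j}$.

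Let $\ell_j$ be the largest power of $1/2$ not exceeding $2^{-k}q^{-j}$. Put $A_j=[7/16,1/2]$ for $j<0$. For $j\ge0$ let $A_j$ be the union of the closed dyadic intervals of length $\ell_j$ in $A_{j-1}$ which miss all the sets $E_j-t_i$. Since $A_{j-2k}$ consists of intervals of length at least $q^{-j}/16$, for small $c_1$ we have
\[
|A_{j-1}\setminus A_j|\le O(m2^{-k})\,|A_{j-2k}|\le|A_{j-2k}|/(8k).
\]
As $(1-\frac1{4k})^{2k}\ge\frac12$, induction gives $|A_j|\ge(1-\frac1{4k})|A_{j-1}|>0$. Take $y\in\bigcap A_j$.
\end{proof}

A \emph{fork} is a pair of words $(10^s\alpha,01^s\beta)$ of the same length $N$, with $\alpha$ and $\beta$ plain. Its \emph{gap} is $q^N(\pi_q(10^s\alpha)-\pi_q(01^s\beta))$.

\begin{lemma}\label{fork}
For almost every $q$ satisfying \eqref{range}, every open interval $Q\subset[-1,1]$ contains the gap of a fork.
\end{lemma}

\begin{proof}
It is enough to treat one $Q$. Take any $q_0$ satisfying \eqref{range}, and choose $s$ with $\sigma=q_0^s(2-q_0)/(q_0-1)\in[2/3,4/3]$. Lemma~\ref{inter} gives infinite plain words $\alpha,\beta$ with $\pi_{q_0}(\beta)-\pi_{q_0}(\alpha)=1/(q_0-1)-\sigma$. This says that
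\[
f(q)=\pi_q(10^s\alpha)-\pi_q(01^s\beta)
\]
vanishes at $q_0$. By \eqref{trans}, $f'(q_0)\ne0$.

Truncation to length $N$ gives a fork with gap $q^Nf(q)+O(1)$. For a suitable $C$ and all large $N$, this gap sweeps through $[-1,1]$ on the interval $|q-q_0|\le Cq_0^{-N}$, and its derivative there is $O(q_0^N)$. So it lies in $Q$ on a proportion of that interval which is bounded below independently of $N$. Thus the set of $q$ for which $Q$ contains no gap has no density points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Say that distinct words $w_1,\dots,w_m$ of length $n\ge0$ form an \emph{$m$-cluster} if $|\pi_q(w_i)-\pi_q(w_1)|<q^{-n}/100$ for all $i$ and, for every $y\in[0.4,0.6]$, they are exactly the prefixes of length $n$ of the expansions of
\[
x=\pi_q(w_1)+q^{-n}y.
\]
A word $w$ is such a prefix if and only if $q^n(x-\pi_q(w))\in I_q$, so this is an open condition on $q$. If an $m$-cluster exists and $m\le c_12^k/k$, then Lemma~\ref{inter} gives a $y$ for which each $w_i$ has exactly one continuation. Hence $q\in\B_m$.

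We construct $m$-clusters for all $m$ when $q$ is as in Lemma~\ref{fork}. In each of them, $x$ will stay in $[0.1,0.9]$. For $m=1$ take the empty word. Given an $m$-cluster, let $u=\dots1010$ be the alternating word of length $n$. Choose a fork $(v,v')$, of length $N$, whose gap is within $q^{-n}/100$ of $\pi_q(u)-\pi_q(w_1)$. Then
\[
\pi_q(v)+q^{-N}x=\pi_q(v')+q^{-N}x',\qquad x'=\pi_q(u)+q^{-n}y',\qquad|y'-y|<0.01 .
\]
The numbers $x,x',y'$ lie in $[0.1,0.9]$, so none of their expansions begins with four equal digits. By \eqref{forced}, all digits of $v$ and of $v'u$ except the first are forced. Hence $vw_1,\dots,vw_m,v'u$ is an $(m+1)$-cluster. The new $x$ has expansions beginning with either digit, so it lies in $[1/q,1/(q(q-1))]\subset[0.1,0.9]$.

Finally, if $c$ is small and $2-q<c/(m\log m)$, then the $k$ in \eqref{range} is large and satisfies $m\le c_12^k/k$.
\end{proof}

\section{Non-existence: from bases to entropy}\label{sec:ent}

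Let $\BF=\BQ(X)$, and let $e_1,\dots,e_m$ be the standard basis of $\BF^m$. For $S\subset\{1,\dots,m\}$ put $V_S=\{f\in\BF^S:\sum f_i=0\}$.

Let $a=(a_n^i)_{n\in\BZ,i\in S}$ be a stationary 0-1 process. A vector $f$ with Laurent polynomial entries $f_i=\sum_tf_{i,t}X^t$ defines the process $(f\cdot a)_n=\sum_{i,t}f_{i,t}a^i_{n-t}$. For a subspace $V\subset\BF^S$, let $\h(V)$ be the joint entropy rate of the processes $f\cdot a$, where $f$ runs over a finite spanning set of such vectors. The choice of this set is immaterial. Indeed, for a polynomial $p\ne0$, a block of a process $b$ is determined by the corresponding block of $p\cdot b$ and boundedly many values of $b$.

Put $\h(V\mid Z)=\h(V+Z)-\h(Z)$. By the usual formula for relative entropy, this is the entropy of the time-zero value of the spanning processes of $V$, given their past and the entire processes $f\cdot a$, $f\in Z$.

Let $0\le h<\chi<1$. Call a subspace $Z\subset V_{\{1,\dots,m\}}$ \emph{$(h,\chi)$-admissible} if it contains no $e_i-e_j$ with $i\ne j$ and the following holds. For each $S$ with $|S|\ge2$ there is a stationary process $(a^i)_{i\in S}$, whose coordinates have entropy rate at most $h$, such that
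\begin{equation}\label{adm}
\h(V_S\mid Z_S)\ge\chi\dim(V_S/Z_S),\qquad\text{where }Z_S=Z\cap V_S .
\end{equation}
The process may depend on $S$. This section is devoted to the following result.

\begin{prop}\label{geo}
Let $\Sigma$ be a 0-1 subshift of entropy $h$, let $n_0\ge1$, and let $I\subset(1/2,2^{-2/3}]$ be a compact interval on which $\log(1/\la)>h$. Let $\Lambda$ be the compact set of $\la\in I$ for which some number has $m$ expansions in base $1/\la$ whose prefixes of length $n_0$ are distinct and whose $n_0$-th shifts lie in $\Sigma$. If $\Lambda$ has positive measure, then an $(h,\log(1/\la))$-admissible subspace exists for some $\la\in I$.
\end{prop}

We write $H$ for Shannon entropy, $I(\cdot\,;\cdot)$ for mutual information, and $b|_n$ for the prefix of length $n$ of $b$. In this section words are indexed from $0$.

\subsection{Entropy of fibres}

\begin{lemma}\label{blocks}
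Let $b$ be a random word of length $K$ over a fixed finite alphabet, $\G$ a $\sigma$-algebra, and $\kappa$ a function on words of length $L\le K$. Suppose that for each $t$, given $\G$ and $b|_t$, the variable $\kappa(b_{[t,t+L)})$ takes at most $C$ values. If $\beta$ is a uniformly located subword of $b$ of length $L$, then
\[
H(b\mid\G)\le\frac KL\bigl(H(\beta\mid\kappa(\beta))+\log C\bigr)+O(L).
\]
\end{lemma}

\begin{proof}
Cut $b$ into blocks of length $L$ and two shorter end pieces, and apply the chain rule. Average over the $L$ ways of cutting, and use the concavity of conditional entropy as a function of the joint law.
\end{proof}

Fix $\la\in I$, put $\chi=\log(1/\la)$, and fix an $r\times D$ matrix $\Phi$ over $\BZ[X]$, where $r\ge0$. Identify a word $w$ over $\BZ^D$ with $\sum w_nX^n$. We shall have to keep track of some derivatives, so define
\[
\J w=(w,X\Phi w'),\qquad U(s,t)=(s,t+\Phi s).
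\]
Then $\J(Xw)=XU\J w$ and $(U-1)^2=0$. On $\BR^{D+r}$ put $A=\la U(\la)$ and
\[
Y(w)=(\J w)(\la)=\sum_nA^n(w_n,0).
\]
We have $\|A^n\|=O(n\la^n)$, and we choose a scalar product for which $\|A\|<1$.

Let $P\subset\BR^{D+r}$ be an \emph{invariant} subspace, that is, $AP=P$. Fix a grid of unit cubes in $\BR^{D+r}/P$, and let $[z]_n$ be the cube containing $A^{-n}z$. For a word $w$ of length $L$ put $\kappa_P(w)=[Y(w)]_L$. Given a stationary process $y$ with values in $\{0,\pm1\}^D$, define
\[
\varphi(P)=\lim_{L\to\infty}\frac1LH\bigl(y|_L\mid\kappa_P(y|_L)\bigr),\qquad\psi(P)=\varphi(P)-\chi\dim P .
\]
By Lemma~\ref{blocks}, the limit exists and equals $\inf_L\frac1L(H(y|_L\mid\kappa_P)+C)$, with $C$ independent of $P$. For fixed $L$ and $P'$ near $P$, the functions $\kappa_P$ and $\kappa_{P'}$ determine each other up to $O(1)$ choices. So $\varphi$ is upper semicontinuous.

Call $P$ \emph{maximal} if $\psi(P')<\psi(P)$ for all invariant $P'\supsetneq P$. By compactness, each invariant $P_0$ lies in a maximal $P$ with $\psi(P)\ge\psi(P_0)$.

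\subsection{No entropy at finer scales}
The next lemma is modelled on Hochman's alternative between saturation along a subspace and absence of entropy at finer scales \cite{Ho}. Maximality corresponds to the unsaturation condition of \cite{CS}, and ergodic measures on the line are treated in \cite{JR}. Our digits are dependent and $A$ need not be a similarity, so we give a proof. As in \cite{Va}, we measure entropy at a given scale by adding noise.

\begin{lemma}\label{fine}
If $y$ is ergodic and $P$ is maximal, then for each integer $R\ge2$,
\[
H\bigl(y|_n\mid[Y(y|_n)]_{Rn}\bigr)\ge\varphi(P)n-o(n).
\]
\end{lemma}

\begin{proof}
We work in $E=\BR^{D+r}/P$, which we may assume to be non-zero. Write $\varphi=\varphi(P)$, $Y=Y(y_0y_1\dots)$ and $H_N=H([Y]_N)$. Then $H_N=eN+o(N)$, where $e+\varphi$ is the entropy rate of $y$.

Let $g_t\in E$ be i.i.d., independent of $y$, with a compactly supported Lipschitz density, and put $\Xi_N=\sum_{t\ge N}A^tg_t$. The density and the support of $A^{-N}\Xi_N$ are bounded. Hence, if a bounded vector $\omega$ and a $\sigma$-algebra $\G$ are determined by $y$, then
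\begin{equation}\label{noise}
I(\omega;\omega+\Xi_N\mid\G)=H([\omega]_N\mid\G)+O(1).
\end{equation}

\medskip\noindent\textbf{Step 1: few typical words lie near a line.}
Let $\mathcal T_K$ be the set of words of length $K$ in which every subword of length at least $\e_KK$ has the block frequencies of $y$ up to an error $\e_K$, for all blocks of length at most $1/\e_K$. If $\e_K\to0$ slowly enough, then $\BP(y|_K\in\mathcal T_K)\to1$ by the ergodic theorem. We claim that for any fixed $C$ there is $\beta>0$ such that, for large $K$ and uniformly in $z,u\in E$,
\begin{equation}\label{tube}
\log\#\{b\in\mathcal T_K:\operatorname{dist}(A^{-K}Y(b),z+\BR u)\le C\}\le
\begin{cases}(\varphi+o(1))K,&u=0,\\(\varphi+\chi-\beta)K,&u\ne0.\end{cases}
\end{equation}

Let $b$ be uniform on the set being counted. Given $b|_t$, the point $A^{-L}Y(b_{[t,t+L)})$ lies within $O(1)$ of a known translate of $\BR\,U^{K-t-L}u$, where $U=U(\la)$. For $u=0$ the claim now follows from Lemma~\ref{blocks}.

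Let $u\neq0$. Each line $\ell\subset E$ fixed by $U$ satisfies $\varphi(P+\ell)<\varphi+\chi$, by maximality. For any $L$ there is a ball around $\ell$ in projective space such that, if the direction of $U^{K-t-L}u$ is in this ball, then $\kappa_{P+\ell}(b_{[t,t+L)})$ takes at most $C'$ values given $b|_t$. Here $C'$ is independent of $L$. Choose $L=L(\ell)$ with
\[
H(y|_L\mid\kappa_{P+\ell})+\log C'<(\varphi+\chi)L,
\]
and cover the compact set of fixed lines by finitely many of the corresponding balls.

Put $u'=(U-1)u$. The vector $U^su=u+su'$ is within $O(|u'|)$ of $\ker(U-1)$, so its direction lies in one of the balls for all but $O(1)$ integers $s$. Each ball is visited during at most two intervals of values of $s$. Thus $[0,K)$ splits into $O(1)$ intervals, each of which is served by one ball or has bounded length. Apply Lemma~\ref{blocks} to the intervals of length at least $\e_KK$, and the trivial bound to the others. This proves \eqref{tube}.

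\medskip\noindent\textbf{Step 2: a typical scale.}
Suppose that the lemma fails. Put $w=y|_n$, $Y_1=Y(w)$ and $Y_2=Y-Y_1$. Then $H([Y_1]_{Rn})\ge(e+\eta)n$ for some $\eta>0$ and infinitely many $n$. We consider only these $n$. Stationarity gives $I(w;y_{[n,Rn)})=o(n)$. So \eqref{noise} yields, uniformly for $n\le N\le Rn$,
\begin{equation}\label{info}
I(w;Y+\Xi_N)=en+o(n),\qquad I(w;Y_2+\Xi_N)=o(n).
\end{equation}

Fix a large $l$ and choose $N$ uniformly in $[n+l,Rn]$. All laws and entropies below are conditional on $N$, and probabilities and entropies are averaged over it. Put
\[
x=A^{-N}Y_1,\qquad\xi=A^{-N}(Y+\Xi_N),\qquad z=A^{-N}(Y+\Xi_{N-l}).
\]
Thus $z$ is $\xi$ plus independent noise. Telescoping \eqref{info} shows that $I(w;\xi\mid z)$ and $I(w;\xi-x\mid z-x)$ tend to $0$. Let $\rho_z$ be the law of $\xi$ given $z$, and let $\rho'_{z-x}$ be the law of $\xi-x$ given $z-x$. By Pinsker's inequality, both $\rho_z$ and the translate $\rho'_{z-x}+x$ are close to the law of $\xi$ given $(w,z)$. Hence, in total variation,
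\begin{equation}\label{close}
\|\rho_z-(\rho'_{z-x}+x)\|\to0\quad\text{in probability as }n\to\infty.
\end{equation}

The quantity $H([Y_1]_t\mid Y+\Xi_{Rn})$ is $O(l)$ for $t\le n+l$. For $t=Rn$ it is at least $\eta n-o(n)$, by \eqref{info}. Telescoping again, for fixed $l_0$ and large $n$ we get
\begin{equation}\label{spread}
H([Y_1]_N\mid[Y_1]_{N-l_0},z)\ge H([Y_1]_N\mid[Y_1]_{N-l_0},Y+\Xi_{Rn})\ge\eta l_0/R.
\end{equation}
Let $\tilde x$ be a conditionally independent copy of $x$ given $([Y_1]_{N-l_0},z)$. Then $|x-\tilde x|\le M$ for some $M=M(l_0)$. The left side of \eqref{spread} is at most $O(1)+O(l_0)\BP(|x-\tilde x|\ge1)$. We fix $l_0$ so large that
\[
\BP(|x-\tilde x|\ge1)\ge2c_0>0,
\]
with $c_0$ independent of $l$ and of large $n$.

\medskip\noindent\textbf{Step 3: almost periods.}
The measure $\rho'_{z'}$ is the law of $\xi-x$, weighted by $g(A^l(z'-\cdot))$ and normalized. Here $g$ is the density of $\Gamma=\sum_{t<l}A^tg_t$. Its support and Lipschitz constant are bounded uniformly in $l$. In particular, $\BP(g(\Gamma)<\e)=O(\e)$.

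The vectors $z-x$ and $z-\tilde x$ have the same law. So with probability $1-O(\sqrt\e)$, each of $\rho'_{z-x}$ and $\rho'_{z-\tilde x}$ gives mass at least $1-\sqrt\e$ to the set where its weight is at least $\e$. On the union of these two sets, the ratio of the weights is $1+O(M\|A^l\|/\e)$. Thus the two measures are close with high probability when $l$ is large.

Now apply \eqref{close} to both $x$ and $\tilde x$. For any $\theta>0$, if $l$ and then $n$ are large, we find a set of $z$ of probability $c\ge c_0$ on which there is a vector $u(z)$ with
\[
1\le|u(z)|\le M,\qquad\|\rho_z-(\rho_z+u(z))\|<\theta.
\]
Since $\rho_z$ has a density, $u(z)$ can be chosen measurably from a countable set. Put $u(z)=0$ for all other $z$.

\medskip\noindent\textbf{Step 4: the contradiction.}
We choose $K$ large, then $\theta$ small, then $l\ge K$ large, and then $n$ large. Let $j_*=\lfloor1/(M\|A^K\|)\rfloor$, so that $\log j_*=\chi K-o(K)$. Using fresh randomness, let $j$ be uniform in $\{1,\dots,j_*\}$ if $u(z)\ne0$, and let $j=0$ otherwise. Put $\Omega=(z,\xi+ju(z))$.

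Given $z$ and $j$, the law of $\xi+ju(z)$ is within $j_*\theta$ of $\rho_z$. So $H(j\mid\Omega)\ge c\log j_*-1$. On the other hand, $H(j\mid\Omega,y|_N)=O(1)$, because $y|_N$ determines $\xi$ up to $O(1)$. The pair $(\Omega,j)$ is obtained from $\xi$ and independent randomness, whence
\[
I(y|_N;\Omega)=I(y|_N;\Omega,j)-I(y|_N;j\mid\Omega)\le H_N-c\log j_*+O(1).
\]
Each of $\Omega$ and $y|_{N-K}$ determines $[Y]_{N-K}$ up to $O(1)$ choices, so $I(y|_{N-K};\Omega)\ge H_{N-K}-O(1)$. The average of $H_N-H_{N-K}$ tends to $eK$. For $b=y_{[N-K,N)}$ we have $H(b\mid y|_{N-K})\ge(e+\varphi)K$, and therefore
\[
H(b\mid y|_{N-K},\Omega)\ge(\varphi+c\chi)K-o(K).
\]
However, given $y|_{N-K}$ and $\Omega$, the point $A^{-K}Y(b)$ is within $O(1)$ of a known translate of $\BR u(z)$. By \eqref{tube}, the same entropy is at most $(\varphi+c\chi-c\beta)K+o(K)$. As $c\ge c_0$, this is impossible for large $K$.
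\end{proof}

\subsection{From approximate relations to exact ones}
Let $\mathcal M_n$ be the set of minors of matrices whose columns have the form $\J w$ or $(0,\Phi w)$, with $w$ a word of length at most $n$ over $\{0,\pm1,\pm2\}^D$. Call $\la$ \emph{good} if it is transcendental and for each $C$ there is $R$ such that, for all large $n$,
\[
|p(\la)|\ge\la^{Rn}\quad\text{whenever $p\in\mathcal M_n$ is not divisible by $X^C$}.
\]

Almost every $\la\in I$ is good. Indeed, the coefficient of $X^t$ in $p$ is an integer bounded by a fixed polynomial in $t$. So for fixed $C$ these polynomials lie in a compact family of non-zero analytic functions on the unit disc. By compactness there is $s\ge1$ such that $\max_{i\le s}|p^{(i)}|$ is uniformly bounded below on $I$. The standard sublevel set estimate then gives $|\{\la\in I:|p(\la)|<\e\}|=O(\e^{1/s})$. Since $\#\mathcal M_n=2^{O(n)}$, the Borel--Cantelli lemma applies.

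Now let $S=\{1,\dots,D+1\}$, and identify $V_S$ with $\BF^D$ through the basis $e_i-e_{D+1}$.

\begin{lemma}\label{exact}
Let $\la$ be good. Let $(a^i)_{i\in S}$ be an ergodic 0-1 process whose coordinates have entropy rate at most $h<\chi$, and let $y=(a^i-a^{D+1})_{i\le D}$. Suppose that $\psi(P_0)\ge0$ for some invariant $P_0\ne0$. Then there is a subspace $W\subset\BF^D$ such that
\begin{enumerate}
\item $\Phi W=0$;
\item $f(\la)\cdot s=0$ for all $f\in W^\perp$ and $(s,t)\in P_0$;
\item $\h(V_S\mid W^\perp)\ge\chi\dim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a subspace over formal series.}
Let $P$ be any maximal subspace. By Lemma~\ref{fine}, there are $n_i,R_i\to\infty$ with
\begin{equation}\label{cluster}
H\bigl(y|_{n_i}\mid[Y(y|_{n_i})]_{R_in_i}\bigr)\ge(\varphi(P)-o(1))n_i.
\end{equation}
Let $\mathcal D_i$ be the set of words $w$ of length at most $n_i$ over $\{0,\pm1,\pm2\}^D$ with $\operatorname{dist}(Y(w),P)\le\la^{R_in_i/2}$. Passing to a subsequence, we may assume that for each $L$ the set $\mathcal D_i\bmod X^L$ is eventually constant. Let $\W$ be the set of coefficientwise limits of sequences $w_i\in\mathcal D_i$, and let $W$ be its span over $\BQ((X))$. Put $j=\dim W$. We claim that
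\begin{equation}\label{rank}
j+\dim\Phi W\le\dim P.
\end{equation}
Otherwise the vectors $\J w$ and $(0,\Phi w)=(U-1)\J w$, $w\in\W$, have a non-zero minor of size $\dim P+1$. It is a limit of the corresponding minors $p_i\in\mathcal M_{n_i}$, so for some $C$ and all large $i$, $X^C$ does not divide $p_i$. At $\la$ the columns of $p_i$ are bounded and lie within $O(\la^{R_in_i/2})$ of $P$. Thus $p_i(\la)=O(\la^{R_in_i/2})$, which is impossible for good $\la$.

Choose a maximal minor of least order of vanishing in a basis of $W$. After permuting coordinates, this presents $W$ as the graph of a matrix $\Theta$ over $\BQ[[X]]$. So $W$ is the kernel of $\zeta(w)=w^{\mathrm{II}}-\Theta w^{\mathrm I}$, where $w^{\mathrm I}$ consists of the first $j$ coordinates and $w^{\mathrm{II}}$ of the others. By Lemma~\ref{blocks}, the limit
\[
\widehat\varphi=\lim_{L\to\infty}\frac1LH\bigl(y|_L\mid\zeta(y)\bmod X^L\bigr)
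\]
exists. The preimage of $W$ under the difference map $a\mapsto y$ is likewise a graph over $j+1$ coordinates. These coordinates of $a|_L$, together with $\zeta(y)\bmod X^L$, determine $a|_L$. Hence $\widehat\varphi\le(j+1)h$.

Let $P'\subset P$ be the smallest invariant subspace containing $Y(\W)$. Suppose that two words of length $n_i$ give the same cube in \eqref{cluster} and agree before position $t$. For large $i$, their difference divided by $X^t$ is in $\mathcal D_i$. So for fixed $L$ and large $i$, their next $L$ letters differ by a prefix of an element of $\W$. This determines $\zeta\bmod X^L$ on these blocks, and determines $\kappa_{P'}$ up to $O(1)$ choices. Lemma~\ref{blocks} and \eqref{cluster} give
\begin{equation}\label{chain}
\varphi(P)\le\widehat\varphi\le(j+1)h,\qquad\varphi(P)\le\varphi(P').
\end{equation}
By \eqref{rank} and \eqref{chain}, $\psi(P)\le h$. This holds for all maximal subspaces, hence for all invariant ones.

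From now on take a maximal $P\supset P_0$ with $\psi(P)\ge0$. Then $\chi\dim P\le(j+1)h$, so \eqref{rank} forces
\[
j=\dim P\ge1,\qquad\Phi W=0,\qquad\widehat\varphi\ge j\chi .
\]
Also $P'=P$, since otherwise $\psi(P')\ge\psi(P)+\chi>h$.

\medskip\noindent\textbf{Step 2: $\Theta$ is rational.}
We may assume that $j<D$. Put $R=D+2$ and $w=y|_n$. We first show that
\begin{equation}\label{adic}
H\bigl(w\mid\zeta(w)\bmod X^{Rn}\bigr)\ge\widehat\varphi n-o(n).
\end{equation}
Write $\sigma=\zeta(y)=\alpha+\beta$ with $\alpha=\zeta(w)$, and let $\G_N$ be generated by $\alpha|_N$ and $\beta|_N$. Let $e$ be the entropy rate of $y$ minus $\widehat\varphi$. Sum over $n\le N<Rn$. By the chain rule, each of $\sum H(\sigma_N\mid\G_N)$ and $\sum H(\beta_N\mid\G_N)$ is at most $e(R-1)n+o(n)$. On the other hand,
\[
\sum H(\sigma_N\mid\alpha_N,\G_N)=\sum H(\beta_N\mid\alpha_N,\G_N)\ge H(\beta|_{Rn}\mid w)=e(R-1)n+o(n).
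\]
So $I(\alpha_N;\sigma_N\mid\G_N)$ and $I(\alpha_N;\beta_N\mid\G_N)$ tend to $0$ on average over $N$.

Let $\rho$ be the law of $\beta_N$ given $\G_N$, and let $u$ be the difference of two conditionally independent copies of $\alpha_N$. By Pinsker's inequality, $\|\rho-(\rho+u)\|_1\to0$ in probability. If $u\ne0$, then summing along the progression with step $u$ from the heaviest atom gives
\[
\|\rho-(\rho+u)\|_1\ge\max\rho\ge2^{-H(\rho)}.
\]
The mean of $H(\rho)$ is bounded, so $\BP(u\ne0)\to0$. In other words, $\alpha_N$ can be predicted from $\G_N$ with average error probability $o(1)$.

Fix $L$, and suppose that $\sigma|_{Rn}$ and $y_{[n,N)}$ are known. They determine $\G_N$. Applying the prediction $L$ times, we recover $\zeta(y_{[N,N+L)})\bmod X^L$ with average error probability $o(1)$. Now cut $[n,Rn)$ into blocks of length $L$, and let first $n$ and then $L$ tend to infinity. Since the alphabet of $y$ is finite, we obtain
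\[
H(y_{[n,Rn)}\mid\sigma|_{Rn})\le\widehat\varphi(R-1)n+o(n).
\]
Subtracting this from $H(y|_{Rn}\mid\sigma|_{Rn})=\widehat\varphi Rn+o(n)$ proves \eqref{adic}.

Let $W_n$ be the $\BF$-span of the polynomial vectors $v$ of degree less than $n$ with $\zeta(v)\equiv0\bmod X^{Rn}$. A minor of size $j+1$ formed from generators of $W_n$ and $W_{n+1}$ has degree at most $Dn$ and is divisible by $X^{Rn}$, so it vanishes. Thus $\dim(W_n+W_{n+1})\le j$.

If $\dim W_n<j$, then $w$ is determined by its class modulo $W_n$ and $j$ coordinates of $a|_n$. The left side of \eqref{adic} is then at most $jhn+o(n)$. As $\widehat\varphi\ge j\chi$, this fails for large $n$. So $W_n$ is eventually a fixed space of dimension $j$.

Take a basis of $W_n$ among its generators. Some maximal minor is non-zero, and has degree less than $jn$. Modulo $X^{Rn}$, every maximal minor is a multiple of the minor of the first $j$ coordinates, so the latter vanishes at $0$ to order less than $jn$. Thus $W_n$ is the graph of a rational matrix congruent to $\Theta$ modulo $X^{(R-j)n}$. Letting $n\to\infty$ shows that $\Theta$ is rational.

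\medskip
We may therefore regard $W$ as a subspace of $\BF^D$, and (1) is proved. Each $f\in W^\perp$ annihilates $\W$, so (2) follows from $P_0\subset P'$. If $f\in W^\perp$ has polynomial entries, then $f\cdot y\bmod X^L$ is a function of $\zeta(y)\bmod X^L$. Hence $\h(V_S\mid W^\perp)\ge\widehat\varphi$, which gives (3).
\end{proof}

\subsection{Proof of Proposition~\ref{geo}}
For $\la\in\Lambda$ select the expansions $a^1,\dots,a^m$ in a Borel way, and view them as power series. By \eqref{trans}, the slopes $v_i=(a^i)'(\la)$ are distinct. For transcendental $\la$ put
\[
Z=\Bigl\{f\in\BF^m:\sum f_i=0,\ \sum f_i(\la)v_i=0\Bigr\}.
\]
This subspace contains no $e_i-e_j$ with $i\ne j$. There are countably many subspaces of $\BF^m$. So by Lusin's theorem, there is a compact set $\Lambda'\subset\Lambda$ of positive measure, consisting of transcendental numbers, on which $Z$ is constant and the selection is continuous.

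For each $S$ with $|S|=D+1\ge2$, identify $V_S$ with $\BF^D$ as above, and let the rows of $\Phi$ be a basis of $Z_S$ in $\BZ[X]^D$. Choose a density point $\la_0$ of $\Lambda'$ which is good for all these matrices. The notation $\chi,Y,\kappa,\varphi$ now refers to $\la_0$.

Fix $S$, and let $F$ be the vector of the $D$ differences of the series $a^i$, $i\in S$, selected at $\la\in\Lambda'$. Then $F(\la)=0$ and $\Phi(\la)F'(\la)=0$, that is, $(\J F)(\la)=0$. The vector $p(\la)=(\J F)'(\la)$ is continuous on $\Lambda'$. Its first component is $F'(\la)\ne0$, so it is fixed by $U(\la)$. Thus $P_0=\BR p(\la_0)$ is invariant.

Let $\la,\tilde\la\in\Lambda'$ be within a small distance $\e$ of $\la_0$, and suppose that their series satisfy $\tilde F-F=X^NT$ for a power series $T$. Then
\[
0=(\J F)(\tilde\la)+\tilde\la^NU(\tilde\la)^N(\J T)(\tilde\la).
\]
The first component shows that $|\tilde\la-\la|=O(\tilde\la^N)$. Taylor's formula now gives
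\[
(\J T)(\tilde\la)=s\,p(\la)+O(N\tilde\la^N),\qquad s=O(1).
\]
Hence, for fixed $L$, small $\e$ and large $N$, the prefix $F|_N$ determines $\kappa_{P_0}(F_{[N,N+L)})$ up to $C$ choices, with $C$ independent of $L$.

Take $\la$ uniformly distributed on $\Lambda'\cap(\la_0-\e,\la_0+\e)$. The bound on $|\tilde\la-\la|$ gives
\[
H(F|_N)\ge N\log\frac1{\la_0+\e}-O_\e(1).
\]
Take a weak limit of the Ces\`aro averages of the shifts of the law of $(a^i)_{i\in S}$, and then a weak limit as $\e\to0$. We obtain a stationary process with coordinates in $\Sigma$. By Lemma~\ref{blocks}, its difference process satisfies $H(y|_L\mid\kappa_{P_0})\ge L\chi-\log C$ for all $L$. Thus $\varphi(P_0)\ge\chi$.

The entropy rate is the integral of the entropy rates of the ergodic components, while $H(\kappa_{P_0})$ is concave in the law. So some ergodic component, with coordinates in $\Sigma$, also has $\varphi(P_0)\ge\chi$. Apply Lemma~\ref{exact} to it. By (1) we have $Z_S\subset W^\perp$, and by (2) we have $W^\perp\subset Z_S$. So (3) is precisely \eqref{adm}.\qed

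\section{Non-existence: linear relations between expansions}\label{sec:alg}

\begin{prop}\label{alg}
For each $C$ there is $m_0$ with the following property. If $1-\chi\le C(\chi-h)$ and $\BF^m$ has an $(h,\chi)$-admissible subspace, then $m\le\max\{m_0,\chi/(\chi-h)\}$.
\end{prop}

Let $Z$ be such a subspace and put $\de=\chi-h$. Implied constants in this section may depend on $C$. The \emph{rank} of $S$ is the dimension of the span of $\{e_i:i\in S\}$ modulo $Z$. If it equals $k$, then $\dim V_S/Z_S=k-1$, and the process attached to $S$ satisfies
\begin{equation}\label{budget}
(k-1)\chi\le\h(V_S\mid Z_S)\le\h(\BF^S\mid Z_S)\le kh.
\end{equation}
In particular $k\le\chi/\de$, which settles the case $Z=0$. Note that a non-zero vector in $Z$ has at least three non-zero entries, so sets of rank one are singletons.

\subsection{Sets of bounded rank}

\begin{lemma}\label{flat}
Let $S$ have rank $k$.
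\begin{enumerate}
\item If $\de\ge\de_0>0$, then $|S|$ is bounded in terms of $k$, $\de_0$ and $C$.
\item If $\de$ is small in terms of $k$ and $C$, then $|S|=O_k(\log^{k-1}(1/\de))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, and let $k\ge2$. For $T\subset S$, let $W_T\subset\BQ^T$ be the annihilator of $\{f(0):f\in Z_T\cap\BQ[X]^T\}$. Its dimension is the rank of $T$, and it contains $\mathbf1=(1,\dots,1)$. Partition $T$ into \emph{children} by putting two indices together when their coordinates agree on $W_T$. If $|T|\ge2$, there are at least two children. Starting from $S$, we get a tree of subsets. Call a node \emph{full} if it has rank $k$. The full nodes form a subtree containing the root.

We use the process attached to $S$. Let $\rho(T)$ be the probability that the digits $a^i_0$, $i\in T$, are all equal. For a full node $T$, let $\mathcal P$ be generated by the processes of $Z_S$ and by the differences $a^i_n-a^j_n$ with $i,j\in T$ and $n<0$. The vectors in $Z_T$ have zero sum. So given $\mathcal P$, the vector $a_0=(a_0^i)_{i\in T}$ lies in a known coset of $W_T$. Let $\mathcal X$ be the intersection of this coset with $\{0,1\}^T$. Since $V_T+Z_S=V_S$, \eqref{budget} gives
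\begin{align}
H(a_0\bmod\BQ\mathbf1\mid\mathcal P)&\ge(k-1)\chi,\label{V}\\
H\bigl(a_0\mid\mathcal P,(a^i_n)_{i\in T,n<0}\bigr)&\ge(k-1)\chi.\label{A}
\end{align}
In \eqref{A}, any fixed coordinate contributes at most $h$. If $T'$ is a child of $T$, then $\mathcal P$ determines the differences of the digits $a_0^i$, $i\in T'$. Unless these digits are all equal, it determines the digits themselves.

\medskip\noindent\textbf{Step 1: the height of the tree.}
Let $T'$ be a child of a full node $T$, and write $\rho(T)=(1-\theta)\rho(T')$. Choose $k$ coordinates which parametrize $W_T$, one of them in $T'$. Reveal that coordinate last in \eqref{A}. It is already known unless the digits in $T'$ are all equal. In that case it equals the other coordinates with conditional probability at least $1-\theta$. With $H_2$ denoting binary entropy, we get
\begin{equation}\label{one}
\de\le\rho(T')H_2(\min\{\theta,1/2\}).
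\end{equation}
In particular, $\rho(T')\ge\de$. Splitting \eqref{V} according to the same event gives
\[
(k-1)\chi\le(1-\rho(T'))(k-1)+\rho(T')\bigl(H_2(\theta)+\theta k\bigr).
\]
If $\theta\le1/20$, then $H_2(\theta)+\theta k\le(k-1)/2$, so $\rho(T')\le2(1-\chi)\le2C\de$. Now \eqref{one} yields $H_2(\theta)\ge1/(2C)$.

In all cases, therefore, $\theta\ge\theta_0(C)>0$. So the subtree of full nodes has height $O(\log(2/\de))$. Its part below any node with $\rho\ge1/4$ has height $O(1)$.

\medskip\noindent\textbf{Step 2: the number of children, for any $\de$.}
Put $N=2/\de$, and suppose that a full node $T$ has more than $(3N)^k$ children. View them as distinct linear forms on $W_T$. Choose a non-empty set $\mathcal F$ of them maximizing $|\mathcal F|N^{-k'}$, where $k'=\dim\operatorname{span}\mathcal F$. Then $|\mathcal F|>3^k$, and a proper subspace of $\operatorname{span}\mathcal F$ contains at most $|\mathcal F|/N$ members of $\mathcal F$.

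Some non-zero form in $\operatorname{span}\mathcal F$ is constant on $\mathcal X$. Otherwise the members of $\mathcal F$ would be distinguished by their values on $k'$ vectors from $\mathcal X-\mathcal X$, and these values are $0,\pm1$.

Choose $k'-1$ members of $\mathcal F$ uniformly at random, independently of each other and of the process. Together with that constant form, they span a subspace of $\operatorname{span}\mathcal F$ of expected codimension at most $(k'-1)/N$. Add $k-k'$ fixed coordinates which complete $\mathcal F$ to a spanning set of forms. Each missing dimension accounts for at most one bit. So the left side of \eqref{A} is at most $(k-1)(h+1/N)<(k-1)\chi$, a contradiction.

Together with Step~1, this bounds the number of full nodes and of their children. The children which are not full partition $S$, so (1) follows by induction.

\medskip\noindent\textbf{Step 3: the number of children, for small $\de$.}
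Suppose that a full node $T$ has more than $3^k$ children. By the same count of values, $\mathcal X-\mathcal X$ and $\mathbf1$ do not span $W_T$. So $\mathcal X$ lies in a coset of a $(k-1)$-dimensional space containing $\mathbf1$, and $|\mathcal X|\le2^{k-1}$.

If equality holds, then $\mathcal X$ projects bijectively onto the cube in some $k-1$ coordinates. Any other coordinate is an affine 0-1 valued function on this cube, so it is constant, one of these coordinates, or the complement of one. Only the second case is compatible with the direction $\mathbf1$. Thus $\mathcal X$ contains both $0$ and $\mathbf1$. In all cases the left side of \eqref{V} is at most $\log(2^{k-1}-1)$, which is impossible for small $\de$. So a full node has at most $3^k$ children.

Two distinct children $T',T''$ give independent forms on $W_T$, since both take the value $1$ at $\mathbf1$. Hence \eqref{V} implies $(k-1)\chi\le k-2+\rho(T')+\rho(T'')$. For small $\de$, at most one child has $\rho<1/4$. So the full nodes with $\rho<1/4$ form a chain. By Step~1 there are $O_k(\log(1/\de))$ full nodes in all, and (2) follows by induction.
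\end{proof}

\subsection{Proof of Proposition~\ref{alg}}
Let $k\le\chi/\de$ be the rank of $\{1,\dots,m\}$, and use the process attached to this set. By Lemma~\ref{flat}(1), it suffices to prove that $m\le\chi/\de$ when $\de$ is small. We may assume that $Z\ne0$.

Suppose that a subspace $Z'$ contains a vector with support $T$, where $|T|=j$. Write a multiple of it as $\sum_{i\in T}g_iX^{n_i}e_i$, with polynomials $g_i$ such that $g_i(0)\ne0$. Put $b^i=X^{n_i}\cdot a^i$. The past of $(b^i)$ and the processes of $Z'$ determine
\begin{equation}\label{front}
\sum_{i\in T}g_i(0)b^i_0 .
\end{equation}
By Erd\H os's theorem \cite{Er}, a linear equation with $j$ non-zero real coefficients has at most $\binom j{\lfloor j/2\rfloor}$ solutions in $\{0,1\}^j$. Thus
\begin{equation}\label{LO}
\h(\BF^T\mid Z')\le\ell_j:=\log\binom j{\lfloor j/2\rfloor}.
\end{equation}
We have $\ell_j\le j-\frac12\log j$, and $\ell_j\le j-2+\log\frac32$ for $j\ge3$.

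Apply this with $Z'=Z$ to a minimal dependent set $T$. Then $j\ge3$ and $T$ has rank $j-1$. By \eqref{budget}, $(k-1)\chi\le\ell_j+(k-j+1)h$, that is,
\[
0\le(k-j+1)\de\le\ell_j-(j-2)\chi .
\]
Since $(j-2)(1-\chi)\le Ck\de\le C$, the first bound on $\ell_j$ gives $j\le j_0(C)$. For small $\de$, the second bound then gives
\begin{equation}\label{loss}
k\le0.6/\de .
\end{equation}
It remains to show that $m-k$ is bounded by a power of $\log(1/\de)$.

Fix $k$ indices whose vectors form a basis modulo $Z$. For any other index $i$, let $B_i$ be the set of basis indices which occur in the expression for $e_i$. Then $2\le|B_i|<j_0$. By Lemma~\ref{flat}(2), only $O(\log^{j_0}(1/\de))$ indices share the same $B_i$.

To count the distinct sets $B_i$ we use the sunflower lemma \cite{ER}: among more than $s!(p-1)^s$ sets of size $s$, there are $p$ whose pairwise intersections all coincide. So it is enough to prove that $p=O(\log(1/\de))$ whenever distinct sets $B_{i_1},\dots,B_{i_p}$ of equal size have a common pairwise intersection $B$. We may assume that $p$ exceeds a large constant. Note that $k-1\ge p$.

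Put $Z'=\BF^B+Z$ and $T_l=(B_{i_l}\setminus B)\cup\{i_l\}$. Define $c_l\ge0$ and $\sigma\le h$ by
\[
\h(\BF^{T_l}\mid Z')=(|T_l|-1)h-c_l,\qquad\h(Z'\mid Z)=(|B|-1)h+\sigma .
\]
Subadditivity and \eqref{budget} give $(k-1)\de+\sum c_l\le\sigma$. Choose $l$ with the least $c_l$, and put $\e=c_l+\de$. Then
\begin{equation}\label{petal}
p\e\le\sigma\le1,
\end{equation}
so $\e$ is small. If $|T_l|\ge3$, then \eqref{LO} would give $c_l\ge\log\frac43-O(\de)$. Hence $T_l=\{i,i'\}$ is a pair.

The pair $(b_0^i,b_0^{i'})$ has conditional entropy $h-c_l=1-O(\e)$. So with probability $1-O(\e)$, the known value of \eqref{front} is attained at two points of $\{0,1\}^2$. This requires $g_i(0)=\mp g_{i'}(0)$, and the two points are then $00,11$ or $01,10$ respectively. Consequently, for $f=X^{n_i}e_i\mp X^{n_{i'}}e_{i'}$, the process $f\cdot a$ takes one fixed value with probability $1-O(\e)$. Therefore
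\[
\h(\BF f)=O(\e\log(1/\e)).
\]

The space $\BF^{T_l}$ has dimension one modulo $Z'$. If $f\notin Z'$, then $h-c_l\le\h(\BF f)$, which is false for small $\e$. So $f\in Z'$. Also $f\notin Z$, since $f$ has only two non-zero entries. Thus $f$ and $|B|-1$ of the vectors $e_t$, $t\in B$, span $Z'$ modulo $Z$, whence $\sigma\le\h(\BF f)$. By \eqref{petal}, $p=O(\log(1/\e))=O(\log(1/\de))$.

Together with \eqref{loss}, this gives $m\le0.6/\de+(\log(1/\de))^{O(1)}\le\chi/\de$ for small $\de$.\qed

\section{The threshold: $q$ near $2-(\ln4)/m$}

We need one estimate for $h(q)$. It is an instance of the asymptotics of escape through a small hole (cf.\ \cite{KL}), and has a short direct proof.

\begin{lemma}\label{hole}
As $q\to2$, we have $\log q-h(q)\ge(1-o(1))(2-q)/\ln4$.
\end{lemma}

\begin{proof}
Put $\e=2-q$. In a unique expansion, each $0$ is followed by a sequence $b$ with $\pi_q(b)<1$. If $\pi_2(b)\ge1-\e$, then $b$ begins with a long run of ones, so
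\[
\pi_q(b)-\pi_2(b)\ge\e\sum nb_n2^{-n-1}=(1-o(1))\e.
\]
In any case, $\pi_2(b)\le1-(1-o(1))\e$. The symmetric statement holds after each $1$. Hence the orbits of the points of $\pi_2(\Sigma_q)$ under the doubling map $\tau$ avoid a closed interval $Q$ of length $(1-o(1))\e\le\e$ centred at $1/2$. We may take its endpoints to be dyadic of order $l=\lceil2\log(1/\e)\rceil$.

The set $Q\cap\tau^{-j}Q$ is empty for $1\le j\le\log(1/\e)-2$, and it always has measure at most $\e(\e+2^{1-j})$. Let $L=\lfloor\e^{-1/2}\rfloor$. By Bonferroni's inequality, $\bigcup_{j<L}\tau^{-j}Q$ has measure $(1-o(1))L\e$. So $\Sigma_q$ has at most $2^{L+l}(1-(1-o(1))L\e)$ words of length $L+l$. Therefore $h(q)\le1-(1-o(1))\e/\ln2$, whereas $\log q=1-(1+o(1))\e/\ln4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By \cite{EJK} we may assume that $q\ge G$. By Lemma~\ref{hole} and the properties of $h$ recalled in the introduction, there is an absolute $C$ with $1-\log q<C(\log q-h(q))$ on $[G,2)$. Let $m_0\ge2$ be given by Proposition~\ref{alg}.

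Suppose that some $x$ has at least $m>\max\{m_0,1/(1-\dim_H\U_q)\}$ expansions, but not a continuum of them. Its expansions form a compact set, which is then countable and has at least $m$ isolated points. An isolated expansion has a tail which is a unique expansion.

By continuity, $1/q$ lies in a compact interval $I\subset(1/2,2^{-2/3}]$ with rational endpoints such that $h=h(1/\min I)$ and every $\chi=\log(1/\la)$, $\la\in I$, satisfy
\[
1-\chi\le C(\chi-h),\qquad m>\chi/(\chi-h).
\]
Take $\Sigma=\Sigma_{1/\min I}$. For some $n_0$, the number $1/q$ belongs to the compact set $\Lambda$ of Proposition~\ref{geo}. By Propositions~\ref{geo} and~\ref{alg}, this set is null. There are only countably many choices of $(m,I,n_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{width}]
Let $t>\ln4$. By Lemma~\ref{hole}, for large $m$ we have $1/(1-\dim_H\U_q)<m$ on a neighbourhood of $q=2-t/m$. By Theorem~\ref{upper}, almost no point of this neighbourhood lies in $\B_m$. So $\ga_m^*\le t/m$. The lower bound is Theorem~\ref{lower}.
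\end{proof}

\section{Summary and open questions}

For large $m$, the picture of $\B_m$ is now as follows.
\begin{itemize}
\item Where $\dim_H\U_q<1-1/m$, the set $\B_m$ is null and meagre. This covers all bases with $2-q>(\ln4+o(1))/m$.
\item Where $2-q<c/(m\log m)$, the set $\B_m$ contains an open dense set of full measure.
\end{itemize}

The two ranges are separated by a factor of order $\log m$, and the following questions remain open.
\begin{itemize}
\item Is $\lim m\ga_m^*=\ln4$? The logarithm is lost only in Lemma~\ref{inter}.
\item Does Theorem~\ref{lower} hold for every base in the interval? More ambitiously, is $\lim m\ga_m=\ln4$?
\item Can the constant $m_0$ be removed from Theorem~\ref{upper}?
\end{itemize}

\end{document}
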